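\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\newtheorem{notation}[thm]{Notation}

\newcommand{\W}{\mathcal{W}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Pc}{\mathrm{Pc}}
\newcommand{\lk}{\mathrm{lk}}

\title{Virtual retracts of right-angled Artin groups are Helly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In this article, we prove that every virtual retract of a right-angled Artin group acts geometrically on a Helly graph. In particular, retracts of compact special groups are biautomatic, which solves the retract problem for biautomaticity in this class of groups. We also show that these retracts are quasi-isometric to finite-dimensional CAT(0) cube complexes. The main step is to prove that a virtual retract becomes convex once a suitable family of directions is neglected.
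\end{abstract}

\tableofcontents

\section{Introduction}

By a theorem of Haglund and Wise \cite{HW}, the fundamental group $H$ of a compact special cube complex is a \emph{virtual retract} of a finitely generated right-angled Artin group $A$: some finite-index subgroup of $A$ contains $H$ and retracts onto it. Many features of compact special groups are deduced from this fact alone, and so hold for all the virtual retracts of right-angled Artin groups. For instance, these groups are:
\begin{itemize}
	\item semihyperbolic, hence of type $F_\infty$ with at most quadratic Dehn function \cite{AB};
	\item conjugacy separable, together with their finite-index subgroups \cite{Minasyan}.
\end{itemize}
Other features rely on the compact cube complex itself. Most notably, compact special groups are:
\begin{itemize}
	\item biautomatic \cite{NR};
	\item \emph{Helly}, i.e., they act geometrically on graphs in which pairwise intersecting balls always have a common vertex \cite{Helly}.
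\end{itemize}
There is no formal reason for these two properties to survive a retraction. Whether (bi)automaticity passes to retracts is a question which goes back to the beginnings of the theory of automatic groups \cite{Epstein, Gersten}; the case of direct factors of biautomatic groups was settled by Mosher \cite{Mosher}. For retracts of compact special groups, the difficulty is that no cocompact cubulation is in sight. A retract may be very far from being convex, and it may intersect hyperplane-stabilisers along infinitely generated subgroups. Nor is it enough to be a finitely presented subgroup of a right-angled Artin group, as such a group may have an unsolvable conjugacy problem \cite{Bridson}.

The purpose of this article is to solve the retract problem for compact special groups.

\begin{thm}\label{thm:Main}
Let $H$ be a virtual retract of a finitely generated right-angled Artin group. Then $H$ is a Helly group. Moreover, $H$ is quasi-isometric to a finite-dimensional CAT(0) cube complex.
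\end{thm}

Together with the properties of Helly groups established in \cite{Helly}, this gives:

\begin{cor}\label{cor:Special}
Let $H$ be a virtual retract of a compact special group. Then:
\begin{itemize}
	\item $H$ is biautomatic;
	\item $H$ acts geometrically on a proper injective metric space;
	\item $H$ admits an $EZ$-boundary.
\end{itemize}
\end{cor}

If the ambient group is only virtually compact special, as right-angled Coxeter groups are, we get:

\begin{cor}\label{cor:Virtually}
A virtual retract of a virtually compact special group is virtually Helly. In particular, it is automatic and virtually biautomatic.
\end{cor}

In this last statement, ``virtually Helly'' cannot be improved to ``Helly''; see Remark~\ref{rem:Sharp}. Let us also stress what is not proved here. The quasi-isometry given by Theorem~\ref{thm:Main} is not equivariant, and we do not decide whether virtual retracts of right-angled Artin groups are virtually compact special.

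\paragraph{Outline of the argument.} Let $A$ be a right-angled Artin group and let $\J$ be a family of sets of hyperplanes of its Cayley graph, containing all the singletons. Denote by $d_\J(x,y)$ the smallest number of members of $\J$ needed to cover the hyperplanes which separate $x$ from $y$. Say that a set of hyperplanes is \emph{inseparable} if it contains every hyperplane which separates two of its elements. Most of the article is devoted to the following statement.

\begin{thm}\label{thm:Convex}
Let $H$ be a virtual retract of $A$. There exists an $H$-invariant family $\J$ of inseparable sets of hyperplanes, containing the singletons, such that:
\begin{itemize}
	\item[(a)] $d_\J(\cdot,H)$ is bounded on the convex hull of $H$;
	\item[(b)] $\{h \in H \mid d_\J(1,h) \leq k\}$ is finite for every $k \geq 0$.
\end{itemize}
\end{thm}

The members of $\J$ come from cyclic subgroups and from parabolic subgroups whose images under the retraction are abelian. In Section~\ref{section:Essential}, some linear algebra tells us which cyclic subgroups must be spared. Convexity is then proved in Sections~\ref{section:Rectangles} and~\ref{section:Straight} by an induction on centralisers. The retraction plays no role in the second step:

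\begin{thm}\label{thm:Criterion}
Let $H \leq A$ be any subgroup admitting a family $\J$ as in Theorem~\ref{thm:Convex}. Then $H$ is Helly and quasi-isometric to a finite-dimensional CAT(0) cube complex.
\end{thm}

\paragraph{Related work.} Neglecting a family of directions is reminiscent of the factored spaces of Behrstock, Hagen and Sisto \cite{BHS}, and the hyperbolic cone-off used in Section~\ref{section:Straight} is a variation on those of Genevois \cite{ConeOff}. The interplay between morphisms of right-angled Artin groups and median geometry has been studied by Fioravanti \cite{Fioravanti}, who cubulated the fixed subgroups of untwisted automorphisms. The metric used in Section~\ref{section:Helly} counts chains of hyperplanes. It generalises the $\ell^\infty$-metric of a median graph, whose Helly property is due to Bandelt and van de Vel \cite{BvdV}, and it is of the kind considered by Genevois \cite{Hyp} and by Petyt and Zalloum \cite{PZ}; see also \cite{HHP}. Such constructions usually produce spaces which are not proper. The additional point here is Lemma~\ref{lem:Domination}, which provides the local finiteness required for biautomaticity.

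\section{Preliminary}

We collect here the material on median graphs, right-angled Artin groups and Helly graphs on which our arguments rely.

\paragraph{Median graphs.} Given two vertices $x,y$ of a median graph, we denote by $\W(x,y)$ the set of the hyperplanes separating them and by $I(x,y)$ the set of the vertices lying on geodesics between them. For every third vertex $z$, the set $\W(x,z)$ is the symmetric difference of $\W(x,y)$ and $\W(y,z)$. We use freely the following standard properties. A hyperplane separating a vertex from its gate in a convex subgraph separates it from the whole subgraph. Finitely many pairwise intersecting convex subgraphs have a common vertex. Finite sets have finite convex hulls. The hyperplanes crossing a convex subgraph form an inseparable set.

We order $\W(x,y)$ by setting $J<J'$ when $J$ separates $x$ from $J'$; two elements are either comparable or transverse. The map $z \mapsto \W(x,z)$ is a bijection from $I(x,y)$ onto the \emph{initial} (i.e., downward closed) subsets of $\W(x,y)$. If $T \subset \W(x,y)$ is inseparable and if $T^\downarrow$ is the initial subset it generates, then $T^\downarrow \backslash T$ is also initial. Therefore $T=\W(a,b)$ for some $a,b \in I(x,y)$.

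\begin{lemma}\label{lem:Split}
If $\W(x,y)$ is covered by $k$ inseparable sets, then some geodesic from $x$ to $y$ is a concatenation of at most $4^k$ segments, each of which crosses hyperplanes from only one of these sets.
\end{lemma}

\begin{proof}
Let $T_1, \ldots, T_k$ be the intersections of our sets with $\W(x,y)$. Define the type of a hyperplane as the collection of those sets among the $T_i^\downarrow$ and the $T_i^\downarrow \backslash T_i$ which contain it. If $J<J'$, then the type of $J$ contains the type of $J'$. So some geodesic crosses the hyperplanes type after type, by decreasing cardinality. There are at most $4^k$ types, and the hyperplanes of a given type lie in a common $T_i$.
\end{proof}

A \emph{rectangle} is a quadruple of vertices $(z_0,z_1,z_2,z_3)$ such that $\W(z_0,z_1)=\W(z_2,z_3)$ is disjoint from $\W(z_0,z_2)=\W(z_1,z_3)$. Every hyperplane of the first set is then transverse to every hyperplane of the second one. A halfspace contains $z_i$ for an even number of indices $i$, so any two rectangles satisfy
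\begin{equation}\label{eq:Parity}
\W(z_3,z_3') \subset \W(z_0,z_0') \cup \W(z_1,z_1') \cup \W(z_2,z_2').
\end{equation}
If $U,V$ are initial subsets of some $\W(y,z)$, then the vertices corresponding to $U \cap V$, $U$, $V$, $U \cup V$ form a rectangle. Taking $U=\W(y,z) \cap \W(y,x)$ and $V=\W(y,z) \cap \W(y,w)$ yields:

\begin{fact}\label{fact:Triangle}
For all vertices $x,y,w$ and every $z \in I(x,w)$, there exists a rectangle $(z_0,z_1,z_2,z)$ with $z_0,z_1 \in I(x,y)$ and $z_2 \in I(y,w)$.
\end{fact}

\paragraph{Right-angled Artin groups.} Throughout the article, $\Gamma$ is a finite graph and $A=A_\Gamma$ is its right-angled Artin group. We identify $A$ with the vertex-set of its standard Cayley graph, which is median, and we denote by $d$ its metric. Transverse hyperplanes are labelled by adjacent vertices of $\Gamma$. For $\Lambda \subset \Gamma$, let $\lk(\Lambda)$ be the set of the vertices adjacent to all the vertices of $\Lambda$. The rectangles of $A$ are the quadruples $(x,xp,xq,xpq)$ with $p \in A_\Lambda$ and $q \in A_{\lk(\Lambda)}$.

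A \emph{parabolic subgroup} is a subgroup $P=gA_\Lambda g^{-1}$. It is \emph{irreducible} if $\Lambda$ is non-empty and is not a join. Its normaliser is $P \times P^\perp$, where $P^\perp := gA_{\lk(\Lambda)}g^{-1}$. Two parabolic subgroups $P,Q$ are \emph{orthogonal} if $Q \leq P^\perp$, which is a symmetric relation. A parabolic subgroup contained in $P$ is conjugate in $P$ to $gA_{\Xi}g^{-1}$ for some $\Xi \subset \Lambda$. Every subset $E \subset A$ lies in a smallest parabolic subgroup $\Pc(E)$. We refer to \cite[Section~3]{AM} for these facts.

An element $u$ is \emph{pure} if it is not a proper power and if $\Pc(u)$ is irreducible. We do not distinguish a pure element from its inverse. By Servatius' centraliser theorem \cite{Servatius}, every $g \in A$ is in a unique way a product of non-trivial powers of pure elements with pairwise orthogonal parabolic closures, called its \emph{pure factors}. The centraliser $C(g)$ is the intersection of their centralisers, and
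$$C(u)= \langle u \rangle \times \Pc(u)^\perp \quad \text{if $u$ is pure}.$$
In particular, $C(g^n)=C(g)$ for $n \neq 0$, and two distinct pure elements commute if and only if their parabolic closures are orthogonal.

\begin{lemma}\label{lem:Factors}
Let $E \leq A$ be a subgroup. Decompose $\Pc(E)$ as a product $P_1 \times \cdots \times P_m$ of irreducible parabolic subgroups, with projections $\pi_1, \ldots, \pi_m$.
\begin{itemize}
	\item If $\pi_i(E)$ is not cyclic, then $C(E) \leq P_i^\perp$.
	\item If $\pi_i(E)$ is cyclic, then $\pi_i(E) \leq \langle u_i \rangle$ for some pure $u_i$ commuting with $C(E)$.
\end{itemize}
\end{lemma}

Accordingly, we refer to $P_i$ as a \emph{non-cyclic} or a \emph{cyclic factor} of $E$.

\begin{proof}
If $v$ is a pure factor of an element of $C(E)$, then $E \leq \langle v \rangle \times \Pc(v)^\perp$. Being irreducible, $P_i$ lies in $\Pc(v)$ or in $\Pc(v)^\perp$, and in the former case $\pi_i(E)$ is cyclic. This proves the first item. If $\pi_i(E)$ is cyclic, then it is generated by a power of a pure element $u_i$, because its parabolic closure is $P_i$. As $u_i$ is a pure factor of some element of $E$, it commutes with $C(E)$.
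\end{proof}

To the hyperplane $J$ dual to an edge $(g,gs)$, $s \in \Gamma$, we associate the element $t_J:=gsg^{-1}$, which does not depend on the edge. If $J$ and $J'$ are transverse, then $t_J$ and $t_{J'}$ commute. The subgroup
$$P(x,y):= \langle t_J \mid J \in \W(x,y) \rangle$$
is parabolic: it equals $xA_\Lambda x^{-1}$, where $\Lambda$ is the set of the labels of $\W(x,y)$. For a parabolic subgroup $P=gA_\Lambda g^{-1}$, we set $\W(P):= \{J \mid t_J \in P\}$. This is the set of the hyperplanes crossing the convex subgraph $gA_\Lambda$. The elements of $P^\perp$ preserve both sides of each of these hyperplanes.

\paragraph{Axes.} Let $u=gu_0g^{-1}$ be a pure element, with $u_0$ cyclically reduced. We denote by $\|u\|$ the length of $u_0$, and by $\W(u) \subset \W(\Pc(u))$ the set of the hyperplanes crossing an axis of $u$, for instance a geodesic line through the $gu_0^n$. This set is inseparable and does not depend on the axis. By conjugating an arbitrary element to a cyclically reduced one, we see that:

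\begin{fact}\label{fact:Powers}
For every $g \in A$, there exists $k \geq 0$ such that the following holds for all $x \in A$ and $n \in \mathbb{Z}$. Up to at most $k$ hyperplanes, $\W(x,xg^n)$ lies in the union of the $\W(u)$, where $u$ ranges over the pure factors of $xgx^{-1}$. Moreover, it contains at least $|n|-k$ hyperplanes from each of these sets.
\end{fact}

\begin{lemma}\label{lem:Axes}
For every $L \geq 1$, there exists $M=M(L)$ such that the following assertions hold for every pure element $u$ with $\|u\| \leq L$ and all $x,y \in A$.
\begin{itemize}
	\item[(i)] If $\W(x,y) \subset \W(u)$ and $d(x,y) \geq M$, then $P(x,y)=\Pc(u)$, $d(x,ux) \leq M$ and $d(y,\langle u \rangle x) \leq M$.
	\item[(ii)] If $S$ is a parabolic subgroup not containing $u$, or a pure element distinct from $u$ with $\|S\| \leq L$, then $|\W(u) \cap \W(S)| \leq M$.
	\item[(iii)] If $d(x,ux),d(y,uy) \leq L$ and if $v$ is a pure element with $\|v\| \leq L$ which does not commute with $u$, then $|\W(x,y) \cap \W(v)| \leq M$.
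\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $u$ is cyclically reduced, so that there are finitely many possibilities for $u$ and $\Pc(u)=A_\Lambda$, where $\Lambda$ is the set of its letters. Let $(J_i)_{i \in \mathbb{Z}}$ be the hyperplanes successively crossed by an axis through $1$, and let $Y \subset A_\Lambda$ be the convex hull of this axis. Each label from $\Lambda$ appears among any $L$ consecutive $J_i$, and the opposite graph of $\Lambda$ is connected. Therefore, if $j-i \geq L^2$, we can go from $J_i$ to $J_j$ through a subsequence whose consecutive terms are not transverse, hence $J_i<J_j$. It follows that $Y$ lies in the $L^2$-neighbourhood of the axis.

In $(i)$, let $x',y'$ be the gates of $x,y$ in $Y$, so that $\W(x',y')=\W(x,y)$. If $M$ is large, this inseparable set contains $L$ consecutive $J_i$, hence $P(x,y)=A_\Lambda$. Since $(x',y',x,y)$ is a rectangle, we have $x=qx'$ and $y=qy'$ for some $q \in A_{\lk(\Lambda)}$. Now $q$ commutes with $u$, and $x',y'$ are at bounded distance from $\langle u \rangle$. This proves $(i)$, with some constant $M_0$.

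In $(ii)$, if the intersection is large, then it contains $\W(x,y)$ for two far apart vertices $x,y \in Y$. If $S$ is parabolic, then $u \in P(x,y) \leq S$ by $(i)$, which is excluded. If $S=v$ is pure, then $(i)$ shows that $\Pc(u)=P(x,y)=\Pc(v)$ and that $u,v$ move by at most $M_0$ every vertex $z$ of a geodesic from $x$ to $y$. So two distinct such vertices $z,z'$ give the same pair $(z^{-1}uz,z^{-1}vz)$. The non-trivial element $z'z^{-1} \in P(x,y)$ commutes with $u$ and $v$, so it belongs to $\langle u \rangle \cap \langle v \rangle$. Hence $u=v$, which is excluded too.

In $(iii)$, there are finitely many possibilities for $x^{-1}ux$ and $y^{-1}uy$, so $x$ and $y$ lie at bounded distance from $C(u)$. Up to boundedly many hyperplanes, $\W(x,y)$ is therefore contained in $\W(u) \cup \W(\Pc(u)^\perp)$. We conclude by applying $(ii)$ to $v$.
\end{proof}

\paragraph{Helly graphs.} Let $(S,\sigma)$ be a metric space with integer distances. A function $f : S \to \mathbb{Z}$ is \emph{extremal} if it is pointwise minimal among the functions $S \to \mathbb{Z}$ satisfying $f(x)+f(y) \geq \sigma(x,y)$ for all $x,y \in S$. Let $E(S,\sigma)$ be the graph whose vertices are the extremal functions, two of them being adjacent when they differ by at most one everywhere.

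\begin{thm}\label{thm:Hull}\emph{\cite[Section 4]{Helly}}
The graph $E(S,\sigma)$ is a connected Helly graph. For every $x \in S$, the function $\sigma(x,\cdot)$ is a vertex, and its distance to any vertex $f$ is $f(x)$.
\end{thm}

\section{Convexity up to negligible directions}\label{section:Convex}

This section is dedicated to the proof of Theorem~\ref{thm:Convex}. We fix a finite-index subgroup $G \leq A$, a subgroup $H \leq G$ and a retraction $r : G \to H$.

\begin{notation}
For a subgroup $S \leq A$ and an element $u \in A$, we set $S^r:=r(S \cap G)$ and $u^r:=\langle u \rangle^r$. We also fix a set $T \ni 1$ of representatives of the cosets $G \backslash A$, and we extend $r$ to a map $A \to H$ by setting $r(gt):=r(g)$ for $g \in G$ and $t \in T$.
\end{notation}

If two subgroups $S_1,S_2$ commute, then so do $S_1^r,S_2^r$. In particular, $S^r$ commutes with every element of $H$ which commutes with $S$.

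\subsection{Warm up: two examples}

Let $\psi : F \to F'$ be a morphism between two free groups of finite rank. Its graph $H$ is a retract of $F \times F'$, via the first coordinate. If $\psi$ is onto and $F' \neq 1$, then the convex hull of $H$ is the whole product. Here the conclusion of Theorem~\ref{thm:Convex} is obtained by putting $\W(F')$ in $\J$: we neglect the factor killed by the retraction.

Next, let $H$ be the subgroup $\{x+y+z=0\}$ of $\mathbb{Z}^3$. It is a virtual retract via the orthogonal projection, which kills none of the three coordinate axes. Yet exactly one axis has to be neglected, as neglecting none violates $(a)$ and neglecting two violates $(b)$. So a choice must be made. In general, such choices must be made in all the abelian subgroups of $H$ in a compatible way, and this is our first task.

\subsection{Essential elements}\label{section:Essential}

\begin{prop}\label{prop:Essential}
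There exist a set $\E$ of pure elements of $A$, invariant under conjugation by $H$, and an $H$-equivariant map $u \mapsto c_u$ from $\E$ to $H$ such that:
\begin{itemize}
	\item[(i)] $C_H(u)=C_H(u^r)=C_H(c_u)$ for every $u \in \E$;
	\item[(ii)] $u$ is a pure factor of $c_u$, and no other pure factor of $c_u$ belongs to $\E$;
	\item[(iii)] every element of $H$ has a non-zero power which is a product of powers of the $c_u$;
	\item[(iv)] the map $u \mapsto C_H(u)$ is finite-to-one on $\E$;
	\item[(v)] if $u,v \in \E$ commute, then $v$ commutes with $c_u$.
\end{itemize}
\end{prop}

We refer to the elements of $\E$ as \emph{essential}.

\begin{proof}
Let $\mathcal{B}:=\{C_H(c) \mid c \in H\}$. Notice that an element of $H$ which centralises some $B \in \mathcal{B}$ belongs to its centre $Z(B)$. Let $V(B)$ be the set of the pure factors of the elements of $Z(B)$. They pairwise commute, so $V(B)$ is a finite basis of a free abelian group containing $Z(B)$. Every $u \in V(B)$ commutes with $B$, hence $u^r \leq Z(B)$. Thus $r$ induces an idempotent endomorphism of $\langle V(B) \rangle \otimes \mathbb{Q}$, with image $Z(B) \otimes \mathbb{Q}$. Let $R_B$ denote its matrix in the basis $V(B)$.

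If the entry of $R_B$ in row $w$ and column $u$ is non-zero, then $w$ is a pure factor of a generator of $u^r$, so that
\begin{equation}\label{eq:Triangular}
C_H(u) \leq C_H(u^r) \leq C_H(w).
\end{equation}
Therefore $R_B$ is block triangular with respect to the partition of $V(B)$ according to the value of $C_H(\cdot)$, and its diagonal blocks are idempotent. Let $R_B^\circ$ be the diagonal block indexed by $V^\circ(B):=\{u \in V(B) \mid C_H(u)=B\}$.

The principal $k \times k$ minors of an idempotent matrix of rank $k$ sum to one. So we can choose a subset $\E(B) \subset V^\circ(B)$ of cardinality $\mathrm{rk}(R_B^\circ)$ which indexes an invertible principal submatrix. An element of $H$ normalising $B$ permutes the finite set $V(B)$, so it has a power centralising $V(B)$, so it centralises $V(B)$. Consequently, our choices can be made $H$-equivariantly. We set $\E:= \bigcup_{B \in \mathcal{B}} \E(B)$. Assertion $(iv)$ is clear.

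\begin{claim}\label{claim:Basis}
For every $B \in \mathcal{B}$, the coordinates indexed by $\E \cap V(B)$ define an isomorphism $Z(B) \otimes \mathbb{Q} \to \mathbb{Q}^{\E \cap V(B)}$.
\end{claim}

Consider the diagonal block $D$ of $R_B$ indexed by a class $K=\{u \in V(B) \mid C_H(u)=B'\}$. If $B' \notin \mathcal{B}$, then $D=0$ by \eqref{eq:Triangular}, and $\E \cap K=\emptyset$. If $B' \in \mathcal{B}$, then $Z(B') \leq Z(B)$ because $B \leq B'$, hence $V^\circ(B') \subset K$ and $\E \cap K=\E(B')$. Moreover, $u^r \leq Z(B')$ for every $u \in K$, so the rows of $D$ indexed by $K \backslash V^\circ(B')$ vanish, and $D$ has the same trace as $R^\circ_{B'}$.

As the rank of an idempotent matrix is its trace, we deduce that $|\E \cap V(B)|$ is the dimension of $Z(B) \otimes \mathbb{Q}$. In addition, the principal submatrix of $R_B$ indexed by $\E \cap V(B)$ is block triangular with invertible diagonal blocks. So our map is onto, and the claim follows.

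Let $u \in \E(B)$. The column of $u$ in $R_B^\circ$ is non-zero, so $C_H(u^r)=B$ by \eqref{eq:Triangular}. Claim~\ref{claim:Basis} provides $c_u \in Z(B)$ satisfying $(ii)$, and $(i)$ follows from $B \leq C_H(c_u) \leq C_H(u)=B$. The normaliser of $\langle u \rangle$ in $H$ is $B$, which commutes with $c_u$, so the $c_u$ can be chosen equivariantly.

Let $h \in H$ and $B:=C_H(h)$. For $u \in \E \cap V(B)$, the element $c_u$ centralises $C_H(u) \geq B$, so it lies in $Z(B)$. By Claim~\ref{claim:Basis}, these elements form a basis of $Z(B) \otimes \mathbb{Q}$. Since $h \in Z(B)$, we get $(iii)$.

Finally, if $u,v \in \E$ commute, then $v^r \leq C_H(u^r)=C_H(c_u)$. So $c_u \in C_H(v^r)=C_H(v)$, proving $(v)$.
\end{proof}

\subsection{Completing rectangles}\label{section:Rectangles}

\begin{definition}
A parabolic subgroup $P$ is \emph{negligible} if $P^r$ is abelian and $P \cap \E=\emptyset$. For $L \geq 1$, the family $\J_L$ consists of
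\begin{itemize}
	\item the singletons;
	\item the sets $\W(P)$, where $P$ is a negligible parabolic subgroup;
	\item the sets $\W(u)$, where $u \notin \E$ is pure and $\|u\| \leq L$.
\end{itemize}
The family $\J_L^+$ is obtained by adding the sets $\W(u)$, where $u \in \E$ and $\|u\| \leq L$. We write $d_L$ and $d_L^+$ instead of $d_{\J_L}$ and $d_{\J_L^+}$.
\end{definition}

The metrics $d_L^+ \leq d_L \leq d$ are $H$-invariant and do not increase with $L$. We will prove Theorem~\ref{thm:Convex} with $\J=\J_L$ for $L$ large. However, it is easier to work with $d_L^+$ first.

Given two families of vertices with the same index set, we write $x_i \approx y_i$ if $d_L^+(x_i,y_i)$ is bounded for some $L$. For instance, by Fact~\ref{fact:Powers}, every fixed $g \in A$ satisfies
\begin{equation}\label{eq:Powers}
x \approx xg^n \quad (x \in A, \ n \in \mathbb{Z}).
\end{equation}
A set of vertices is \emph{close to $H$} if $d_L^+(\cdot,H)$ is bounded on it for some $L$.

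\begin{lemma}\label{lem:Moves}
Fix $L \geq 1$ and a finite set $T' \subset A$. There exist a finite set $F \subset A$ and a finite collection $\mathcal{S}$ of finitely generated subgroups with the following property. Let $g \in G$, $t \in T'$ and $y \in A$. Assume either that $\W(gt,y) \subset \W(S)$ for some parabolic subgroup $S$; or that $\W(gt,y) \subset \W(u)$ for some pure $u$ with $\|u\| \leq L$, and set $S:=\langle u \rangle$; or that $d(gt,y) \leq 1$, and set $S:=\{1\}$. Then there exists $S_0 \in \mathcal{S}$ such that
$$gS_0g^{-1} \leq S \quad \text{and} \quad y \in g (S_0 \cap G) F.$$
\end{lemma}

\begin{proof}
Each $S_0$ is a finite union of right cosets of $S_0 \cap G$, so it suffices to place $y$ at bounded distance from $gS_0t$. If $d(gt,y)<M(L)$, or in the third case, take $S_0=\{1\}$. In the first case, take $S_0=g^{-1}P(gt,y)g$, which is of the form $tA_\Lambda t^{-1}$. In the second case, take $S_0=\langle g^{-1}ug \rangle$ and apply Lemma~\ref{lem:Axes}$(i)$. As $g^{-1}ug$ moves $t$ by at most $M(L)$, there are only finitely many possibilities.
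\end{proof}

\begin{cor}\label{cor:Lipschitz}
For all $L,k \geq 1$, there exist a finite set $C \subset H$ and $k' \geq 1$ such that, whenever $d_L^+(x,y) \leq k$, the element $r(x)^{-1}r(y)$ is a product of at most $k'$ powers of elements of $C$. Consequently, if $S$ is close to $H$, then $s \approx r(s)$ for $s \in S$.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:Split}, we may assume that $k=1$. Lemma~\ref{lem:Moves}, applied to $T'=T$, shows that $r(x)^{-1}r(y) \in S_0^r \, r(F)$, where $S_0^r$ belongs to a finite list of finitely generated abelian groups. This proves the first assertion. The second one follows from \eqref{eq:Powers} and from the fact that $r$ is the identity on $H$.
\end{proof}

\begin{lemma}\label{lem:Corner}
Let $S$ be close to $H$. The set of the vertices $z_3$ for which there exists a rectangle $(z_0,z_1,z_2,z_3)$ with $z_0,z_1,z_2 \in S$ is close to $H$.
\end{lemma}

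\begin{proof}
Such a rectangle can be written as $(gt,gpt,gqt,gpqt)$ where $g \in G$, $t \in T$, $p \in P:=tA_\Lambda t^{-1}$ and $q \in Q:=P^\perp$. There are finitely many possibilities for $t$ and $\Lambda$, so we may fix them. Because $P \cap G$ and $Q \cap G$ have finite index in the commuting subgroups $P$ and $Q$, the vertices $r(z_0),r(z_1),r(z_2),r(z_3)$ lie at bounded distance from $h,ha,hb,hab$, where $h=r(g)$, $a \in P^r$ and $b \in Q^r$.

Let $P'$ and $Q'$ be the products of the non-cyclic factors of $P^r$ and $Q^r$ respectively. Write $a=a'a''$ and $b=b'b''$, where $a' \in P'$, $b' \in Q'$, and where $a'',b''$ are the components in the cyclic factors. As $P^r$ and $Q^r$ commute, Lemma~\ref{lem:Factors} shows that $P'$ is orthogonal to $\Pc(Q^r)$ and that $Q'$ is orthogonal to $\Pc(P^r)$. In particular, $ab=a'b'a''b''$. Also, we can fix $o \in A$ such that $P'=oA_\Xi o^{-1}$ and $Q' \leq oA_{\lk(\Xi)}o^{-1}$ for some $\Xi \subset \Gamma$. Then
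$$(z_0',z_1',z_2',z_3'):=(ho,\ ha'o,\ hb'o,\ ha'b'o)$$
is a rectangle. Since $a''$ and $b''$ are products of boundedly many powers of fixed elements, \eqref{eq:Powers} gives $z_i' \approx r(z_i)$ for $0 \leq i \leq 3$. By Corollary~\ref{cor:Lipschitz}, we have $z_i \approx z_i'$ for $i \leq 2$. We conclude from \eqref{eq:Parity} that $z_3 \approx z_3' \approx r(z_3) \in H$.
\end{proof}

\subsection{Centralisers are straight}\label{section:Straight}

\begin{definition}
A subset $S \subset H$ is \emph{straight} if $\bigcup_{s \in S} I(1,s)$ is close to $H$.
\end{definition}

Finite subsets of $H$ are straight, and so are cyclic subgroups by \eqref{eq:Powers}. Straightness passes to subsets and to finite unions. By Fact~\ref{fact:Triangle} and Lemma~\ref{lem:Corner}, a product $SS'$ of two straight subsets is straight as well.

\begin{prop}\label{prop:Straight}
For every subset $E \subset H$, the centraliser $B:=C_H(E)$ is straight. In particular, $H$ is straight.
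\end{prop}

\begin{proof}
Being linear \cite{Humphries}, $H$ satisfies the descending chain condition on centralisers. So we may assume by induction that $C_B(e)$ is straight for every non-central $e \in B$.

Write $\Pc(B)=P_1 \times \cdots \times P_m$ as in Lemma~\ref{lem:Factors}. Set $S_i:=P_i$ if $P_i$ is a non-cyclic factor of $B$, and $S_i:=\langle u_i \rangle$ otherwise. Then $B \leq S_1 \times \cdots \times S_m$, and each $S_i$ commutes with $E \subset C(B)$. So the $B_i:=S_i^r$ are pairwise commuting finitely generated subgroups of $B$. Their product contains the finite-index subgroup $B_0:=B \cap \prod_i (S_i \cap G)$, since
\begin{equation}\label{eq:Product}
b=r(\pi_1(b)) \cdots r(\pi_m(b)) \quad \text{for every } b \in B_0.
\end{equation}
In particular, $B$ is finitely generated, and it is straight as soon as all the $B_i$ are. This happens if all the $B_i$ are abelian. It also happens if two of them are non-abelian, since each $B_i$ then centralises a non-central element of $B$.

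From now on, we assume that $B_1$ is the only non-abelian $B_i$. For $i \geq 2$, the subgroup $B_i$ centralises $B_0$, so it is central in $B$.

\begin{claim}\label{claim:Negligible}
Let $Q$ be a parabolic subgroup contained in a non-cyclic factor $P_i$ of $B$. If $Q^r$ is central in $B$, then $Q$ is negligible.
\end{claim}

Indeed, an element $u \in Q \cap \E$ would satisfy $B \leq C_H(u^r)=C_H(u)$, hence $u \in P_i^\perp$ by Lemma~\ref{lem:Factors}. This is impossible.

Set $P:=P_1$, which is a non-cyclic factor, and $\pi:=\pi_1$. Fix $o \in A$ such that each $o^{-1}P_io$ is generated by vertices of $\Gamma$. The group $B$ acts through $\pi$ on the convex subgraph $Y:=Po$. For $b \in B$, write $b=\pi(b)b^\ast$. For every $y \in Y$, we have
$$\W(y,b^\ast y)=\W(o,b^\ast o)= \bigsqcup_{i \geq 2} \W(o,\pi_i(b)o).$$
The non-cyclic factors other than $P$ are negligible by Claim~\ref{claim:Negligible}, and \eqref{eq:Powers} applies to the cyclic ones. Therefore,
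\begin{equation}\label{eq:Star}
y \approx b^\ast y \quad (y \in Y, \ b \in B).
\end{equation}

\textbf{A hyperbolic cone-off.} The parabolic subgroups contained in $P$ fall into finitely many conjugacy classes under $P \cap G$, and $P^r \leq B$. So there are non-central elements $e_1, \ldots, e_s \in B$, $s \geq 1$, with the following property: if $Q \leq P$ is parabolic and if $Q^r$ centralises a non-central element of $B$, then $Q^r$ is conjugate in $B$ into some $C_B(e_j)$.

Call a subgroup $S \leq P$ \emph{peripheral} if $S^r$ is conjugate in $B$ into some $C_B(e_j)$. If $Q,Q' \leq P$ are commuting parabolic subgroups, then
\begin{equation}\label{eq:Dichotomy}
\text{$Q'$ is peripheral, or $Q$ is both peripheral and negligible.}
\end{equation}
Indeed, the first case holds if $Q^r$ is not central in $B$, and otherwise the second case holds by Claim~\ref{claim:Negligible}.

Fix $L_0$ such that the pure factors $u$ of the $e_j$ satisfy $\|u\| \leq L_0$. Let $\mathcal{K}$ be the family consisting of the singletons, of the $\W(Q)$ for $Q$ peripheral and parabolic, and of the $\W(u)$ for $u$ pure with $\|u\| \leq L_0$ and $\langle u \rangle$ peripheral. Let $\dot{Y}$ be the graph with the same vertices as $Y$ in which $x$ and $y$ are adjacent if $\W(x,y)$ lies in a member of $\mathcal{K}$. Let $\delta$ be its metric. Conjugations by $b \in B$ and by $\pi(b)$ agree on $P$, so $B$ acts on $\dot{Y}$.

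\begin{claim}\label{claim:Hyperbolic}
The graph $\dot{Y}$ is hyperbolic, and each interval $I(x,y)$ of $Y$ lies at uniformly bounded Hausdorff distance from the geodesics of $\dot{Y}$ between $x$ and $y$.
\end{claim}

According to \cite[Proposition 3.1]{Bowditch}, it suffices to check that intervals are connected, that they have uniformly bounded diameter when $\delta(x,y) \leq 1$, and that they form uniformly thin triangles. The first two conditions are clear. Next, with the notation of Fact~\ref{fact:Triangle}, the subgroups $P(z,z_1)$ and $P(z,z_2)$ commute. One of them is peripheral by \eqref{eq:Dichotomy}, so $z$ lies at $\delta$-distance at most one from $I(x,y) \cup I(y,w)$. This proves the claim.

Let $\Sigma$ be the union of the $C_B(e_j)$ and of a finite symmetric generating set of $B$. It is straight by our induction hypothesis. Let $\ell$ denote the word metric on $B$ associated to~$\Sigma$.

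\begin{claim}\label{claim:QI}
The map $b \mapsto \pi(b)o$ is a quasi-isometric embedding $(B,\ell) \to \dot{Y}$.
\end{claim}

The group $\pi(C_B(e_j))$ lies in $C_P(e_j)=\langle v_1 \rangle \times \cdots \times \langle v_k \rangle \times Q$, where the $v_i$ are the pure factors of $\pi(e_j)$ and $Q$ is parabolic. All these factors commute with $e_j$, so they are peripheral. For $g \in C_P(e_j)$, the set $\W(o,go)$ is covered by the $\W(v_i)$, by $\W(Q)$ and by boundedly many singletons. By Lemma~\ref{lem:Split}, $\pi(\Sigma)o$ is bounded in $\dot{Y}$, so our map is Lipschitz.

Conversely, let $T' \ni o$ be a finite set of representatives of the $(P \cap G)$-orbits of vertices in $Y$. Define $\rho : Y \to B$ by $\rho(gt):=r(g)$ for $g \in P \cap G$ and $t \in T'$. If $x,y$ are adjacent in $\dot{Y}$, then Lemma~\ref{lem:Moves} shows that $\rho(x)^{-1}\rho(y) \in S_0^r \, \rho(F \cap Y)$, where $S_0$ belongs to a finite list of peripheral subgroups. Each of these $S_0^r$ is $\ell$-bounded, so $\rho : \dot{Y} \to (B,\ell)$ is Lipschitz. Finally, by \eqref{eq:Product}, an element $b \in B_0$ differs from $\rho(\pi(b)o)=r(\pi(b))$ by a central element of $B$, which belongs to $\Sigma$. As $B_0$ has finite index in $B$, the claim follows.

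\textbf{Reduction to bounded products.} The next observation localises the problem.

\begin{claim}\label{claim:Window}
There exists $N \geq 1$ such that, for all $b \in B$ and $z \in I(o,\pi(b)o)$, one can find $g,g' \in B$ and $z' \in I(\pi(g)o,\pi(g')o)$ with $\ell(g,g') \leq 2N$ and $d_1(z,z') \leq 2$.
\end{claim}

Let $1=g_0, \ldots, g_n=b$ be an $\ell$-geodesic and set $y_i:=\pi(g_i)o$. By Claims~\ref{claim:Hyperbolic} and~\ref{claim:QI} and the Morse lemma, there is a uniform constant $D$ such that $I(y_p,y_q)$ and $\{y_p, \ldots, y_q\}$ are at Hausdorff distance at most $D$ in $\dot{Y}$, for all $p \leq q$. Fix $i$ such that $\delta(z,y_i) \leq D$. Set
$$y^-:=y_{\max(i-N,0)} \quad \text{and} \quad y^+:=y_{\min(i+N,n)},$$
and let $z'$ be the gate of $z$ in $I(y^-,y^+)$. As $z \in I(y_0,y_n)$, we have $\W(z,z')=U^- \cup U^+$, where $U^-$ (resp. $U^+$) is the set of the hyperplanes separating $\{y^-,y^+\}$ from $\{y_0,z\}$ (resp. from $\{y_n,z\}$). By symmetry, it suffices to show that $U^-$ lies in $\W(Q)$ for some negligible $Q$.

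If $i \leq N$, then $U^-$ is empty. Otherwise, let $V$ be the set of the hyperplanes separating $\{y_0,y^-\}$ from $\{z,y^+\}$. The sets $U^-$ and $V$ are inseparable subsets of $\W(y^-,z)$, and each hyperplane of $U^-$ is transverse to each hyperplane of $V$. So
$$Q:=\langle t_J \mid J \in U^- \rangle \quad \text{and} \quad Q':=\langle t_J \mid J \in V \rangle$$
are commuting parabolic subgroups of $P$.

A hyperplane in $\W(y^-,z) \backslash V$ separates $y^-$ from $I(y_0,z)$ or $z$ from $I(y^-,y^+)$. By Claim~\ref{claim:Hyperbolic} and the choice of $D$, both $\delta(y^-,I(y_0,z))$ and $\delta(z,I(y^-,y^+))$ are at most some constant $D'$ which does not depend on $N$. So $\W(y^-,z) \backslash V$ is covered by $2D'$ members of $\mathcal{K}$. If $Q'$ were peripheral, Lemma~\ref{lem:Split} would give $\delta(y_{i-N},y_i) \leq 4^{2D'+1}+D$, which contradicts Claim~\ref{claim:QI} when $N$ is large. So $Q$ is negligible by \eqref{eq:Dichotomy}, and the claim is proved.

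\textbf{Conclusion.} Let $b \in B$. A vertex of $I(1,b)$ lies at bounded distance from $I(o,bo)$. A vertex of $I(o,bo)$ is separated from its gate $z$ in $Y$ only by hyperplanes of $\W(o,b^\ast o)$, and $z \in I(o,\pi(b)o)$. In view of \eqref{eq:Star} and Claim~\ref{claim:Window}, it remains to show that the corresponding vertices $z'$ form a set close to $H$. Write $z'=\pi(g)w$ with
$$w \in I(o,\pi(g^{-1}g')o) \subset I(o,g^{-1}g'o).$$
The element $g^{-1}g'$ belongs to the straight set $\Sigma^{2N}$. So the vertices $w$, and consequently the vertices $gw$, form a set close to $H$. Since $z' \approx g^\ast z'=gw$ by \eqref{eq:Star}, we are done.
\end{proof}

\begin{cor}\label{cor:Hull}
The convex hull of $H$ is close to $H$.
\end{cor}

\begin{proof}
Let $z$ be a vertex of the hull, and let $s_1, \ldots, s_k$ be the labels appearing in $\W(1,z)$. The hyperplanes of $\W(1,z)$ labelled by $s_j$ are totally ordered, and the last one separates $1$ from some $h_j \in H$. Hence $\W(1,z)$ is the union of the initial subsets $U_j:=\W(1,z) \cap \W(1,h_j)$. Let $z_j$ be the vertex corresponding to $U_1 \cup \cdots \cup U_j$, with $z_0=1$. Then $z_j$ is the last vertex of a rectangle whose other vertices are $z_{j-1}$ and two vertices of $I(1,h_j)$. As $z=z_k$ with $k \leq |\Gamma|$, we conclude from Proposition~\ref{prop:Straight} by applying Lemma~\ref{lem:Corner} at most $|\Gamma|$ times.
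\end{proof}

\subsection{Restoring the essential directions}

We now come back from $d_L^+$ to $d_L$. The point is that a move along an essential element $u$ can be imitated in $H$ by a power of $c_u$.

\begin{prop}\label{prop:Uncone}
If $S$ is close to $H$, then $d_L(\cdot,H)$ is bounded on $S$ for some $L$.
\end{prop}

\begin{proof}
Fix $L_0,k_0$ such that $S$ lies in $S':=\{x \in A \mid d^+_{L_0}(x,H) \leq k_0\}$. By Lemma~\ref{lem:Split}, every vertex of $S$ is joined to $H$ by a sequence in $S'$ with at most $4^{k_0}$ steps, each of $d^+_{L_0}$-length at most one. So it suffices to find $L \geq L_0$ and $k$ such that
$$d_L(y,H) \leq d_L(x,H)+k \quad \text{whenever } x \in S' \text{ and } d^+_{L_0}(x,y) \leq 1.$$
Set $M:=M(L_0)$. The only case to consider is when $d(x,y) \geq M$ and $\W(x,y) \subset \W(u)$ for some $u \in \E$ with $\|u\| \leq L_0$. By Lemma~\ref{lem:Axes}$(i)$, we then have $d(x,ux) \leq M$ and $d(y,\langle u \rangle x) \leq M$.

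Write $x=gt$ with $g \in G$ and $t \in T$. There are finitely many possibilities for $g^{-1}ug$, hence for $r(x)^{-1}u^r\,r(x)$. By Proposition~\ref{prop:Essential}$(i)$ and $(iv)$, there are finitely many possibilities for the essential element $r(x)^{-1}u\,r(x)$, hence for $r(x)^{-1}c_u\,r(x)$.

Write $c_u=u^aw$, where $a \neq 0$ and where the pure factors of $w$ are not essential. By the previous paragraph, $|a|$ is bounded, so $y$ lies at bounded distance from $x':=u^{aj}x$ for some $j \in \mathbb{Z}$. Set $x'':=c_u^jx=w^jx'$. Since $d_L(x'',H)=d_L(x,H)$, it remains to bound $d_L(x',x'')$ for some $L$.

From \eqref{eq:Powers}, Corollary~\ref{cor:Lipschitz} and the $H$-invariance of our metrics, we get
$$x' \approx x \approx r(x) \approx c_u^j \, r(x) \approx c_u^jx=x''.$$
So, for some fixed $L \geq L_0$, the set $\W(x',x'')$ is covered by boundedly many members of $\J_L^+$. Let $v \in \E$ satisfy $\|v\| \leq L$. If $v$ does not commute with $u$, then $|\W(x',x'') \cap \W(v)|$ is bounded by Lemma~\ref{lem:Axes}$(iii)$, as $u$ moves $x'$ and $x''$ by at most $M$. If $v$ commutes with $u$, then it commutes with $c_u$ by Proposition~\ref{prop:Essential}$(v)$. Since $v$ is not a pure factor of $w$, we have $w \in \Pc(v)^\perp$, so no hyperplane of $\W(v)$ separates $x'$ from $w^jx'$. In both cases, $\W(v)$ can be replaced in our cover with boundedly many singletons. Thus $d_L(x',x'')$ is bounded.
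\end{proof}

\begin{prop}\label{prop:Proper}
For all $L,k \geq 1$, the set $\{h \in H \mid d_L(1,h) \leq k\}$ is finite.
\end{prop}

\begin{proof}
Suppose that it contains a sequence $(h_n)$ of distinct elements. By Corollary~\ref{cor:Lipschitz} and Proposition~\ref{prop:Essential}$(iii)$, each $h_n$ is a product of boundedly many terms, which either belong to a fixed finite subset of $H$ or are powers of finitely many fixed $c_u$. Extract a subsequence, and push the constant terms to the right thanks to the relation $fc_u=c_{fuf^{-1}}f$. We obtain
$$h_n=c_{u_1}^{a_1(n)} \cdots c_{u_m}^{a_m(n)} f,$$
where $u_1, \ldots, u_m \in \E$ and $f \in H$ do not depend on $n$. Choose the subsequence and the expression so that $m$ is minimal. Then $m \geq 1$ and $|a_i(n)| \to \infty$ for every $i$.

Omitting $n$ from the notation, set $g_i:=c_{u_1}^{a_1} \cdots c_{u_{i-1}}^{a_{i-1}}$ and $v_i:=g_iu_ig_i^{-1} \in \E$, so that $g_{i+1}=c_{v_i}^{a_i}g_i$. We may assume that the relation $v_i=v_j$ does not depend on $n$. By Fact~\ref{fact:Powers}, Lemma~\ref{lem:Axes}$(ii)$ and Proposition~\ref{prop:Essential}$(ii)$, the cardinality of $\W(g_j,g_{j+1}) \cap \W(v_i)$ tends to infinity if $v_j=v_i$ and is bounded otherwise. Therefore,
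\begin{equation}\label{eq:Once}
|\W(g_p,g_q) \cap \W(v_i)| \to \infty \quad \text{if $v_i$ occurs exactly once among $v_p, \ldots, v_{q-1}$.}
\end{equation}
By Lemma~\ref{lem:Axes}$(ii)$, the members of $\J_L$ have uniformly bounded intersections with $\W(v_1)$. So $|\W(1,h_n) \cap \W(v_1)|$ is bounded, and \eqref{eq:Once} implies that the $v_i$ are not pairwise distinct.

Fix $i<j$ such that $v_i=v_j$, with $j-i$ minimal. The element $v_i$ moves $g_{i+1}$ and $g_j$ by bounded amounts, since $g_{i+1}^{-1}v_ig_{i+1}=u_i$ and $g_j^{-1}v_ig_j=u_j$. Let $i<l<j$. By \eqref{eq:Once} and Lemma~\ref{lem:Axes}$(iii)$, $v_l$ commutes with $v_i$ for $n$ large, and then so does $c_{v_l}$ by Proposition~\ref{prop:Essential}$(v)$. Hence $g_jg_{i+1}^{-1}$ commutes with $v_i$. This means that $u_j=u_i$ and that
$$g_{i+1}^{-1}g_j=c_{u_{i+1}}^{a_{i+1}} \cdots c_{u_{j-1}}^{a_{j-1}}$$
belongs to $C_H(u_i)=C_H(c_{u_i})$. So the $i$th and the $j$th terms of our expression can be merged, contradicting the minimality of $m$.
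\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Convex}]
By Corollary~\ref{cor:Hull} and Proposition~\ref{prop:Uncone}, the family $\J_L$ satisfies $(a)$ for some $L$. It satisfies $(b)$ by Proposition~\ref{prop:Proper}.
\end{proof}

\section{Construction of the Helly graph}\label{section:Helly}

In this section, $H \leq A$ is a subgroup and $\J$ is a family as in Theorem~\ref{thm:Convex}. We denote by $Z$ the convex hull of $H$.

\subsection{Chains of hyperplanes}

\begin{definition}
Two hyperplanes are \emph{remote} if they are not transverse and if no member of $\J$ contains both of them. A \emph{chain} is a set of pairwise remote hyperplanes. We denote by $\sigma(x,y)$ the maximal cardinality of a chain contained in $\W(x,y)$.
\end{definition}

Subsets of chains are chains, so $\sigma$ is an $H$-invariant metric with integer values. A chain in $\W(x,y)$ is totally ordered. Because the members of $\J$ are inseparable, we have in $\W(x,y)$:
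\begin{equation}\label{eq:Remote}
\text{if $J_0 \leq J_1<J_2 \leq J_3$ and $J_1,J_2$ are remote, then $J_0,J_3$ are remote.}
\end{equation}

\begin{lemma}\label{lem:Sigma}
The metric $\sigma$ satisfies the following properties.
\begin{itemize}
	\item[(i)] $\sigma \leq d_\J \leq |\Gamma| \, \sigma$.
	\item[(ii)] The balls of $\sigma$ are convex in the Cayley graph of $A$.
	\item[(iii)] If $\sigma(x,y) \leq a+b$ for some integers $a,b \geq 0$, then some $z \in I(x,y)$ satisfies $\sigma(x,z) \leq a$ and $\sigma(z,y) \leq b$.
\end{itemize}
\end{lemma}

\begin{proof}
A member of $\J$ contains at most one element of a chain, so $\sigma \leq d_\J$. The hyperplanes of $\W(x,y)$ with a given label are totally ordered. Starting from the first one, cut this sequence greedily into maximal segments contained in members of $\J$. The first elements of these segments form a chain, so there are at most $\sigma(x,y)$ segments. This proves $(i)$.

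Let $z \in I(y,y')$. The last element of a chain in $\W(x,z)$ separates $x$ from $y$ or from $y'$, and then so does the whole chain. Hence $\sigma(x,z) \leq \max(\sigma(x,y),\sigma(x,y'))$, proving $(ii)$.

For $(iii)$, let $U$ be the set of the hyperplanes of $\W(x,y)$ which are not the last element of a chain of cardinality $a+1$ in $\W(x,y)$. By \eqref{eq:Remote}, $U$ is initial, so $U=\W(x,z)$ for some $z \in I(x,y)$. Clearly, $\sigma(x,z) \leq a$. By \eqref{eq:Remote} again, a chain of cardinality $b+1$ in $\W(z,y)$ would extend to a chain of cardinality $a+b+1$ in $\W(x,y)$. So $\sigma(z,y) \leq b$.
\end{proof}

By Lemma~\ref{lem:Sigma}$(i)$, the balls of $(H,\sigma)$ are finite and there is an integer $c$ such that $\sigma(z,H) \leq c$ for every $z \in Z$. On the other hand, the balls of $(Z,\sigma)$ are infinite in general. Our next lemma shows that, as seen from $H$, finitely many orbits of vertices suffice. Let $K \subset Z$ be the convex hull of $\{h \in H \mid \sigma(1,h) \leq 3c+1\}$. This is a finite set.

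\begin{lemma}\label{lem:Domination}
For every $z \in Z$, there exists $z' \in HK$ such that $\sigma(z',h) \leq \sigma(z,h)$ for every $h \in H$.
\end{lemma}

\begin{proof}
Up to translating by an element of $H$, we have $\sigma(1,z) \leq c$. Let $z'$ be the gate of $z$ in $K$. As $z' \in I(1,z)$, we also have $\sigma(1,z') \leq c$. Fix $h \in H$ distinct from $z'$, and a chain $J_1< \cdots <J_n$ in $\W(z',h)$ with $n=\sigma(z',h)$. If $J_1$ does not separate $z'$ from $z$, then the whole chain separates $z$ from $h$, and we are done. So suppose that $J_1$ separates $z'$ from $z$. Then $K$ lies on the same side of $J_1$ as $z'$.

In particular $h \notin K$, so $n>2c+1$. Let $y \in I(z',h) \subset Z$ be the vertex corresponding to the initial subset $\{J \mid J \leq J_{c+1}\}$. By \eqref{eq:Remote}, any chain in $\W(z',y)$ can be extended by $J_{c+2}, \ldots, J_n$, so the maximality of $n$ implies that $\sigma(z',y) \leq c+1$. Fix $h' \in H$ such that $\sigma(y,h') \leq c$. Then $\sigma(1,h') \leq 3c+1$, hence $h' \in K$. But now the hyperplanes $J_1, \ldots, J_{c+1}$ all separate $h'$ from $y$, contradicting $\sigma(y,h') \leq c$.
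\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:Criterion}]
We claim that $H$ acts geometrically on the Helly graph $E(H,\sigma)$ given by Theorem~\ref{thm:Hull}. Notice that, for every $k \geq 0$, the set
$$F_k:=\{z \in HK \mid \sigma(1,z) \leq k\}$$
is finite, because $K$ and the balls of $(H,\sigma)$ are finite.

Let $f$ be an extremal function on $(H,\sigma)$. By Lemma~\ref{lem:Sigma}, the sets
$$\{z \in Z \mid \sigma(z,h) \leq f(h)\}, \quad h \in H,$$
are convex and pairwise intersect. So any finitely many of them have a common vertex. By adding the set corresponding to $h=1$ and applying Lemma~\ref{lem:Domination}, we can take this vertex in $F_{f(1)}$. As $F_{f(1)}$ is finite, a single $z \in F_{f(1)}$ satisfies $\sigma(z,h) \leq f(h)$ for every $h \in H$. The minimality of $f$ forces $f=\sigma(z,\cdot)$.

It follows that $E(H,\sigma)$ has at most $|K|$ orbits of vertices, and that its ball of radius $k$ centred at $\sigma(1,\cdot)$ has at most $|F_k|$ vertices. So $E(H,\sigma)$ is locally finite and the action is cocompact. It is also proper, since the orbit map $h \mapsto \sigma(h,\cdot)$ is an isometric embedding of $(H,\sigma)$. Thus $H$ is Helly. In particular, it is finitely generated and its word metrics are quasi-isometric to $\sigma$.

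We turn to the second assertion. For every $s \in \Gamma$, let $T_s$ be the tree dual to the hyperplanes labelled by $s$. The natural map $A \to T_s$ preserves medians. Let $\dot{T}_s$ be the graph obtained from $T_s$ by joining two vertices whenever the edges between them correspond to hyperplanes lying in a common member of $\J$.

Since the members of $\J$ are inseparable, the projection of $T_s$ onto a segment $[x,y]$ is $1$-Lipschitz for $\dot{T}_s$, and every path of $\dot{T}_s$ from $x$ to $y$ passes at distance at most one from each vertex of $[x,y]$. So $\dot{T}_s$ satisfies Manning's bottleneck criterion \cite[Theorem~4.6]{Manning} and admits a quasi-isometry to a simplicial tree $T_s'$. Moreover, the median in $T_s$ of three vertices is a coarse centre of these vertices in $\dot{T}_s$, so the map $T_s \to T'_s$ preserves medians up to a bounded error.

The proof of Lemma~\ref{lem:Sigma}$(i)$ shows that the $\ell^1$-distance between the images of $x,y \in A$ in $\prod_s \dot{T}_s$ lies between $d_\J(x,y)$ and $|\Gamma| \, \sigma(x,y)$. Therefore $H$ embeds quasi-isometrically into $\prod_s T_s'$. Its image is coarsely connected and, by condition $(a)$, it contains the medians of its triples up to a bounded error. In a finite-dimensional median graph, such a subset lies at finite Hausdorff distance from a connected, isometrically embedded median subalgebra \cite[Proposition 2.8 and Lemma 2.11]{HP}, a result which goes back to Bowditch. This subalgebra is the vertex-set of a finite-dimensional CAT(0) cube complex quasi-isometric to $H$.
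\end{proof}

Theorem~\ref{thm:Main} is the combination of Theorems~\ref{thm:Convex} and~\ref{thm:Criterion}.

\begin{proof}[Proof of Corollaries~\ref{cor:Special} and~\ref{cor:Virtually}]
A virtual retract of a virtual retract is a virtual retract. So, by \cite{HW}, Theorem~\ref{thm:Main} applies to the virtual retracts of compact special groups. The three properties listed in Corollary~\ref{cor:Special} hold for all Helly groups \cite{Helly}.

Next, let $r : G \to H$ be a retraction, where $G$ has a compact special subgroup $G_0$ of finite index. The finite-index subgroup $H_0:=H \cap G_0$ of $H$ is a retract of $G_0 \cap r^{-1}(H_0)$, which has finite index in $G_0$. So $H_0$ is Helly, hence biautomatic. As automaticity passes to finite-index overgroups \cite{Epstein}, $H$ is automatic.
\end{proof}

\begin{remark}\label{rem:Sharp}
The group $\mathbb{Z}^3 \rtimes S_3$, where $S_3$ permutes the coordinates, is virtually compact special. It contains $W \times \mathbb{Z}$ with finite index, where $W=\{x+y+z=0\} \rtimes S_3$ is the $(3,3,3)$ triangle reflection group. So $W$ is a virtual retract, but it is not Helly \cite{Hoda}. Thus the finite-index subgroup in Corollary~\ref{cor:Virtually} cannot be avoided.
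\end{remark}

In general, the hyperplanes of $A$ do not induce a cocompact cubulation of $H$, and our argument does not build new ones. So the converse of Haglund and Wise's theorem is left undecided.

\begin{question}
Is every virtual retract of a right-angled Artin group virtually compact special?
\end{question}

\end{document}
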